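\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\dbE}{\mathbb{E}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dist}{\mathbf{d}_\infty}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}

\title{\bf Optimal Stopping under Nonlinear Expectation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

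\begin{document}
\maketitle

\begin{abstract}
Let $\cE$ be the upper expectation of a weakly compact, possibly nondominated, family of measures on the space of continuous paths. Ekren, Touzi and Zhang proved that the nonlinear Snell envelope of a suitably regular reward is an $\cE$-supermartingale, and an $\cE$-martingale until it first meets the reward. We give a short, self-contained proof of this theorem, which treats deterministic and random maturities together. The proof uses the lower semicontinuity of the gap between the envelope and the reward, and one measure built by pasting nearly optimal strategies infinitely many times. It needs neither the convexity of the domain nor the additional conditions on the measures that were imposed for random maturities.
\end{abstract}

\section{Introduction}

Let $\cP$ be a weakly compact set of laws on the space of continuous paths, and let $X$ be a bounded reward process which is uniformly continuous except for upward jumps. The subject of this note is the problem
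\[
 \sup_{\tau\in\cT}\cE[\wh X_\tau],
 \qquad
 \cE[\,\cdot\,]:=\sup_{\dbP\in\cP}\dbE^\dbP[\,\cdot\,].
\]
Here $\cT$ is the set of stopping times of the canonical filtration. The process $\wh X$ is either $X$ itself, or $X$ frozen just before a random maturity $H$, such as the exit time from a domain.

Ekren, Touzi and Zhang \cite[Theorems 3.3 and 3.5]{ETZ} showed that the classical solution remains valid: the Snell envelope $\wh Y$ is an $\cE$-supermartingale, it is an $\cE$-martingale until its first contact with $\wh X$, and this contact time is optimal. Their theorem underlies the viscosity theory of fully nonlinear path-dependent PDEs in \cite{ETZ1,ETZ2}. We prove it here by a much shorter argument and under weaker assumptions.

The difficulty is that $\cE$ has no dominated convergence theorem. In \cite{ETZ}, the martingale property is first obtained up to approximate contact times, and the passage to the limit relies on continuous approximations of these times and on the capacity theory of \cite{DHP}. A random maturity requires, in addition, continuity estimates for $\wh Y$ before $H$ and a separate analysis of its jump at $H$. Both are obtained by steering paths inside the domain, which calls for a convex domain and for two further conditions on the measures.

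We replace these steps by two observations. The first is that, for $X\ge0$, killing the reward at $H$ instead of freezing it does not change the value before $H$. The killed reward is an increasing limit of regular rewards, so the gap $\wh Y-\wh X$ is lower semicontinuous, even across $H$. No other regularity of $\wh Y$ is needed. The second is that the limit can be taken under a single measure. We follow a nearly optimal strategy, and each time it tells us to stop we start a new one, with summable errors. Under the resulting measure the gaps at the successive stopping times are summable, so these times increase to a contact time. No reward is lost in the limit, because $\wh X$ has no downward jumps.

The closest later work that we know is that of Bayraktar and Yao \cite{BY}. They study hitting times of a continuous index process, for a payoff which is uniformly continuous before maturity and may jump upward at maturity; we do not treat such a terminal jump. They approximate the payoff by regular ones, as we do. They also approximate the maturity by Lipschitz stopping times, use the continuous approximation technique of \cite{ETZ}, and define their stopping rule through a limit of approximating envelopes. Other simplifications change the problem. Ekren and Zhang \cite{EZ} replace the exit time by a more regular one, and Ren and Rosestolato \cite{RR} use a continuous maturity and randomized stopping; see also El Karoui and Tan \cite{ET} for the formulation on an enlarged space. Nutz and Zhang \cite{NZ} solve the different problem $\inf_\tau\cE[X_\tau]$.

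Our tools have known origins. The use of lower semicontinuity and a countable covering in place of measurable selection follows Bouchard and Touzi \cite{BT} and, for open state constraints, Bouchard and Nutz \cite{BN}. Semicontinuity of the gap is the usual hypothesis in Markovian optimal stopping \cite{PS}. Repeated improvement with summable errors is a classical device of gambling theory \cite{DS}, and an iterated pasting also appears in \cite[Section 5.4]{ETZ}, where it serves to control the jump at $H$. Lemma \ref{lem-cont} below is essentially \cite[Lemmas 4.1 and 4.2]{ETZ}, and we include its proof. What is new here is the combination of these tools into a direct proof of the whole theorem.

Section \ref{sect-setting} fixes the setting and Section \ref{sect-results} states the results. Section \ref{sect-T} contains three lemmas on envelopes with deterministic maturity. Section \ref{sect-H} introduces the killed reward and proves both theorems.

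\section{Measures on the canonical space}\label{sect-setting}

\subsection{The canonical spaces}\label{sect-spaces}

We use the notation of \cite{ETZ}. For $t\in[0,T]$, let $\Omega^t$ be the space of continuous paths $\om:[t,T]\to\dbR^d$ with $\om_t=0$, under the uniform norm, and put $\|\om\|_s:=\sup_{t\le r\le s}|\om_r|$. It carries the canonical process $B^t$, the raw filtration $\dbF^t=(\cF^t_s)$, and the set $\cT^t$ of $[t,T]$-valued $\dbF^t$-stopping times. The index $t$ is dropped when $t=0$. A stopping time is \emph{simple} if it takes finitely many values. Every element of $\cT^t$ is a decreasing limit of simple ones.

Topological notions on $\Lambda:=[0,T]\times\Omega$ refer to the pseudometric
\[
 \dist\big((t,\om),(t',\om')\big):=|t-t'|+\|\om_{\cdot\wedge t}-\om'_{\cdot\wedge t'}\|_T .
\]
Note that $t\mapsto(t,\om)$ is continuous for each $\om$.

For $s\le t$, $\om\in\Omega^s$ and $\om'\in\Omega^t$, the path $\om\otimes_t\om'$ equals $\om$ on $[s,t]$ and $\om_t+\om'$ on $[t,T]$. The shift of a random variable is $\zeta^{t,\om}(\om'):=\zeta(\om\otimes_t\om')$, and events and processes are shifted in the same way.

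We recall that a Borel function on $\Omega$ is $\cF_t$-measurable if and only if it depends only on $\om_{\cdot\wedge t}$; see \cite[Section 1.3]{SV}. Hence semicontinuous functions on $\Lambda$ are progressively measurable. Also, for a stopping time $\tau$, the shift $\tau^{t,\om}$ is an $\dbF^t$-stopping time if $\tau(\om)\ge t$, and is constant if $\tau(\om)\le t$.

For a closed set $F\subset\Lambda$, define
\begin{equation}\label{entrance}
 H^F(\om):=\inf\{t:(t,\om)\in F\},
 \qquad
 R^F_t(\om):=\min_{s\le t}\big[1\wedge\dist\big((s,\om),F\big)\big],
\end{equation}
with $\inf\emptyset=\infty$. The process $R^F$ is nonincreasing in $t$. It is $1$-Lipschitz on $\Lambda$, because $\dist((s,\om),(s\wedge t',\om'))\le\dist((t,\om),(t',\om'))$ for $s\le t$. Since $\{H^F\le t\}=\{R^F_t=0\}$, the time $H^F$ is an $\dbF$-stopping time. When it is finite, the infimum in \eqref{entrance} is attained.

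\subsection{Nonlinear expectation}

For each $t\in[0,T]$ we are given a nonempty set $\cP_t$ of probability measures on $\Omega^t$. For $\dbP\in\cP_t$ and $\sigma\in\cT^t$, let $\dbP^{\sigma,\om}$ be the shifted regular conditional distribution \cite[Section 1.3]{SV}. It is a measure on $\Omega^{\sigma(\om)}$, and for bounded Borel $\zeta$,
\[
 \dbE^\dbP[\zeta\,|\,\cF^t_\sigma](\om)=\dbE^{\dbP^{\sigma,\om}}\big[\zeta^{\sigma(\om),\om}\big]
 \qquad\text{for $\dbP$-a.e. }\om .
\]
The following conditions are in force throughout.
\begin{enumerate}
\item[(P1)] Each $\cP_t$ is weakly compact. There is a constant $C$ such that $\dbE^\dbP[\|B^t\|_s]\le C\sqrt{s-t}$ for all $t\le s$ and $\dbP\in\cP_t$.
\item[(P2)] If $\dbP\in\cP_t$ and $\sigma\in\cT^t$, then $\dbP^{\sigma,\om}\in\cP_{\sigma(\om)}$ for $\dbP$-a.e. $\om$.
\item[(P3)] If $s\le t$, $\dbP\in\cP_s$, $E\in\cF^s_t$ and $\dbQ\in\cP_t$, then $\cP_s$ contains the measure
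\[
 A\longmapsto\int_E\dbQ[A^{t,\om}]\,\dbP(d\om)+\dbP[A\setminus E].
\]
\end{enumerate}
These follow from the conditions of the same names in \cite{ETZ}. There, (P3) is assumed for countably many disjoint events at once, and the measures are laws of It\^o processes with uniformly bounded coefficients, so the bound in (P1) follows from Doob's inequality.

We write $\cE_t[\zeta]:=\sup_{\dbP\in\cP_t}\dbE^\dbP[\zeta]$, $\cP:=\cP_0$ and $\cE:=\cE_0$.

\begin{defn}\label{defn-mg}
A bounded progressively measurable process $Z$ is an \emph{$\cE$-supermartingale} if $\cE_t[Z^{t,\om}_\tau]\le Z_t(\om)$ for all $(t,\om)\in\Lambda$ and $\tau\in\cT^t$. It is an \emph{$\cE$-martingale} if equality always holds.
\end{defn}

In \cite{ETZ} these relations are only required for quasi-every $\om$.

\section{Optimal stopping under nonlinear expectation}\label{sect-results}

The \emph{nonlinear Snell envelope} of a bounded progressively measurable process $Z$ is
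\[
 (\bS Z)_t(\om):=\sup_{\tau\in\cT^t}\cE_t\big[Z^{t,\om}_\tau\big].
\]
Clearly $\bS Z\ge Z$, with equality at time $T$. Our hypothesis on the reward is that of \cite{ETZ}.

\begin{assum}\label{assum-X}
The process $X$ is bounded, progressively measurable and c\`adl\`ag, and for some modulus of continuity $\rho$,
\begin{equation}\label{USC}
 X_t(\om)-X_{t'}(\om')\le\rho\big(\dist((t,\om),(t',\om'))\big)
 \qquad\text{for all $t\le t'$ and $\om,\om'\in\Omega$.}
\end{equation}
\end{assum}

\begin{rem}\label{rem-usc}
Such an $X$ is upper semicontinuous on $\Lambda$; in particular $X_{t-}\le X_t$. Indeed, if $(t_n,\om^n)\to(t,\om)$, then \eqref{USC} gives $X_{t_n}(\om^n)\le X_{t_n\vee t}(\om)+o(1)$, and the right side tends to $X_t(\om)$ by right continuity.
\end{rem}

\begin{thm}[Deterministic maturity]\label{thm-T}
Under Assumption \ref{assum-X}, put $Y:=\bS X$ and $\tau^*:=\inf\{t:Y_t=X_t\}$. Then $\tau^*\in\cT$ and $Y_{\tau^*}=X_{\tau^*}$. The process $Y$ is an $\cE$-supermartingale, and $Y_{\cdot\wedge\tau^*}$ is an $\cE$-martingale. In particular $Y_0=\cE[X_{\tau^*}]$.
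\end{thm}

Next let $F\subset\Lambda$ be any closed set which does not contain the origin $(0,\mathbf 0)$, so that $H:=H^F>0$. Define
\[
 \wh X_t:=X_t\1_{\{t<H\}}+X_{H-}\1_{\{t\ge H\}},
 \qquad
 \wh Y:=\bS\wh X,
 \qquad
 \wh\tau^*:=\inf\{t:\wh Y_t=\wh X_t\}.
\]

\begin{thm}[Random maturity]\label{thm-H}
Under Assumption \ref{assum-X}, we have $\wh\tau^*\in\cT$, $\wh\tau^*\le H$ and $\wh Y_{\wh\tau^*}=\wh X_{\wh\tau^*}$. The process $\wh Y=\wh Y_{\cdot\wedge H}$ is an $\cE$-supermartingale, and $\wh Y_{\cdot\wedge\wh\tau^*}$ is an $\cE$-martingale. In particular $\wh Y_0=\cE[\wh X_{\wh\tau^*}]$.
\end{thm}

\begin{rem}\label{rem-compare}
(i) If $F=\emptyset$, then $H=\infty$ and $\wh X=X$. So Theorem \ref{thm-T}, which is \cite[Theorem 3.3]{ETZ}, is a special case of Theorem \ref{thm-H}.

(ii) Let $t_0\in(0,T]$, let $O\subset\dbR^d$ be an open set containing $0$, and take $F=\{(t,\om):t\ge t_0\text{ or }\om_t\notin O\}$. Then $H=\inf\{t:B_t\notin O\}\wedge t_0$, and we obtain \cite[Theorem 3.5]{ETZ}. That theorem also assumes that $O$ is convex, that each $\cP_t$ contains all driven-by-drift laws with sufficiently small drift and no diffusion, and that the family is stable under time shifts \cite[Assumption 3.4]{ETZ}. None of this is used here.
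\end{rem}

With a random maturity, an optimal measure need not exist, even under all the hypotheses of \cite{ETZ}. This is why we construct an $\e$-optimal one.

\begin{eg}
Let $d=1$, $T=t_0=2$ and $O=(-1,1)$, and let $\cP_t$ consist of all laws carried by the $1$-Lipschitz paths. Take $X_t:=(|B_1|\wedge1)\1_{\{t\ge1\}}$. Then $\wh X\equiv0$ on $\{H\le1\}$, and $|B_1|<1$ on $\{H>1\}$. Hence $\dbE^\dbP[\wh X_\tau]<1$ for every $\dbP$ and $\tau$. However, the paths $t\mapsto a(t\wedge1)$ with $a\uparrow1$ show that $\wh Y_0=1$.
\end{eg}

\section{Snell envelopes with deterministic maturity}\label{sect-T}

In this section $Z$ is a bounded progressively measurable process and $V:=\bS Z$.

Fix $(t,\om)\in\Lambda$. The map $(s,\om')\mapsto(s,\om\otimes_t\om')$ preserves $\dist$, the family $(\cP_s)_{s\ge t}$ satisfies (P1)--(P3), and the envelope of $Z^{t,\om}$ is $V^{t,\om}$. So every statement proved at the origin also applies to the shifted data. We call this \emph{restarting at $(t,\om)$}.

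\subsection{Dynamic programming}

\begin{lem}\label{lem-cond}
Let $\dbP\in\cP$ and $\sigma,\tau\in\cT$, with $\sigma\le\tau$ $\dbP$-a.s. If $V_\sigma$ is measurable, then $\dbE^\dbP[Z_\tau]\le\dbE^\dbP[V_\sigma]$.
\end{lem}

\begin{proof}
For $\dbP$-a.e. $\om$, with $t:=\sigma(\om)$, we have $\tau^{t,\om}\in\cT^t$ and, by (P2), $\dbP^{\sigma,\om}\in\cP_t$. Thus $\dbE^\dbP[Z_\tau|\cF_\sigma](\om)=\dbE^{\dbP^{\sigma,\om}}[Z^{t,\om}_{\tau^{t,\om}}]\le V_t(\om)$.
\end{proof}

\begin{lem}\label{lem-paste}
Assume that $Z$ has right-continuous paths and that each $Z_t$ is lower semicontinuous on $\Omega$. Then each $V_t$ is $\cF_t$-measurable. Moreover, for any $\dbP\in\cP$, simple $\sigma\in\cT$ and $\e>0$, there are $\dbP'\in\cP$ and a simple $\sigma'\in\cT$ such that
\[
 \sigma'\ge\sigma,\qquad
 \dbP'=\dbP\ \text{ on }\cF_\sigma,\qquad
 \dbE^{\dbP'}[Z_{\sigma'}]\ge\dbE^\dbP[V_\sigma]-\e .
\]
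In particular $\cE[V_\sigma]\le V_0$.
\end{lem}

\begin{proof}
Fix $t$. For a pair $a=(\dbQ,\tau)\in\cP_t\times\cT^t$ with $\tau$ simple, put $J^a_t(\om):=\dbE^\dbQ[Z^{t,\om}_\tau]$. This function is lower semicontinuous by Fatou's lemma. It depends only on $\om_{\cdot\wedge t}$, so it is $\cF_t$-measurable. By right continuity, $V_t=\sup_aJ^a_t$. For each rational $q$, the open sets $\{J^a_t>q\}$ cover $\{V_t>q\}$, and countably many of them suffice because $\Omega$ is a separable metric space. Hence there is a sequence $(a_k)$, depending on $t$, such that
\[
 \max_{k\le m}J^{a_k}_t\uparrow V_t\quad\text{on $\Omega$, as }m\to\infty .
\]
In particular $V_t$ is $\cF_t$-measurable.

For each of the finitely many values $t$ of $\sigma$, take $m$ large and split $\{\sigma=t\}$ according to the first index which attains this maximum. By monotone convergence, we obtain a finite partition $E_1,\dots,E_n$ of $\Omega$, times $t_i$ and pairs $b_i=(\dbQ_i,\tau_i)\in\cP_{t_i}\times\cT^{t_i}$ with $\tau_i$ simple, such that
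\begin{equation}\label{partition}
 E_i\in\cF_{t_i},\qquad \sigma=t_i\ \text{ on }E_i,\qquad
 \sum_i\dbE^\dbP\big[\1_{E_i}J^{b_i}_{t_i}\big]\ge\dbE^\dbP[V_\sigma]-\e .
\end{equation}
Starting from $\dbP$, apply (P3) with $(t_i,E_i,\dbQ_i)$ for $i=1,\dots,n$ in turn. The $i$th step does not change the measure outside $E_i$, so the result is
\[
 \dbP'[A]=\sum_i\int_{E_i}\dbQ_i[A^{t_i,\om}]\,\dbP(d\om).
\]
Thus $\dbP'\in\cP$. If $A\in\cF_\sigma$, then $\dbQ_i[A^{t_i,\om}]=\1_A(\om)$ on $E_i$, so $\dbP'=\dbP$ on $\cF_\sigma$. Finally, let $\sigma':=\tau_i\big((B_s-B_{t_i})_{s\ge t_i}\big)$ on $E_i$. This is a simple stopping time, $\sigma'\ge\sigma$, and $\dbE^{\dbP'}[Z_{\sigma'}]$ equals the sum in \eqref{partition}.
\end{proof}

\subsection{Continuity of the envelope}

\begin{lem}\label{lem-cont}
If $Z$ satisfies Assumption \ref{assum-X}, then $V$ is continuous on $\Lambda$.
\end{lem}

\begin{proof}
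Since $Z$ is bounded, we may take its modulus $\rho$ nondecreasing and concave. By \eqref{USC} with equal times, $|Z^{t,\om}-Z^{t,\om'}|\le\rho(\|\om-\om'\|_t)$. Therefore
\begin{equation}\label{Vomega}
 |V_t(\om)-V_t(\om')|\le\rho(\|\om-\om'\|_t).
\end{equation}
Now fix $\om$ and $t<s$. Put $\delta:=\dist((t,\om),(s,\om))$ and $\eta:=\rho(\delta+2\|B^t\|_s)$. By \eqref{Vomega} and \eqref{USC},
\[
 |V^{t,\om}_s-V_s(\om)|\le\eta,
 \qquad
 Z^{t,\om}_\tau\le Z^{t,\om}_{\tau\vee s}+\eta\quad\text{for all }\tau\in\cT^t .
\]
Lemmas \ref{lem-paste} and \ref{lem-cond}, restarted at $(t,\om)$, give respectively the first and the last inequality in
\[
 \cE_t[V^{t,\om}_s]\le V_t(\om)
 \le\sup_{\tau\in\cT^t}\cE_t[Z^{t,\om}_{\tau\vee s}]+\cE_t[\eta]
 \le\cE_t[V^{t,\om}_s]+\cE_t[\eta].
\]
Hence $|V_t(\om)-V_s(\om)|\le2\cE_t[\eta]\le2\rho(\delta+2C\sqrt\delta)$, by Jensen's inequality and (P1). Together with \eqref{Vomega}, this proves the lemma.
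\end{proof}

\section{Optimal stopping with random maturity}\label{sect-H}

We turn to Theorem \ref{thm-H}. Adding a constant to $X$ adds the same constant to $\wh X$ and $\wh Y$, so we assume that $X\ge0$.

\subsection{Killing the reward at maturity}

Put
\[
 \xi_t:=X_t\1_{\{t<H\}},\qquad K_t:=X_{H-}\1_{\{t\ge H\}},\qquad U:=\bS\xi,\qquad G:=\wh Y-\wh X .
\]
Then $\wh X=\xi+K$, the process $K$ is nonnegative, adapted and nondecreasing, and $G\ge0$.

\begin{lem}\label{lem-kill}
The process $\xi$ satisfies the hypotheses of Lemma \ref{lem-paste}. We have $\wh Y=U+K$, and the gap $G=U-\xi$ is lower semicontinuous on $\Lambda$.
\end{lem}

\begin{proof}
Let $R:=R^F$ be as in \eqref{entrance}. Since $R$ is Lipschitz, the processes $X^n:=X\wedge(nR)$ satisfy Assumption \ref{assum-X}. Since $\{R_t>0\}=\{t<H\}$, they increase to $\xi$. So each $\xi_t$ is lower semicontinuous on $\Omega$, and $\xi$ is clearly right-continuous. By monotone convergence under each measure, $U=\sup_n\bS X^n$. Thus $U$ is lower semicontinuous on $\Lambda$, by Lemma \ref{lem-cont}.

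If $t\ge H(\om)$, then $\xi^{t,\om}\equiv0$ and $\wh X^{t,\om}\equiv K_t(\om)$. Hence $U_t(\om)=0$ and $\wh Y_t(\om)=K_t(\om)$.

If $t<H(\om)$, then $K_t(\om)=0$, and $U_t(\om)\le\wh Y_t(\om)$ because $\xi\le\wh X$. For the reverse inequality, let $H_n:=\inf\{s:R_s\le1/n\}$. On $\{H\le T\}$ we have $H_n<H$ and $H_n\uparrow H$. On $\{H=\infty\}$ we have $H_n=\infty$ for large $n$. In both cases $\xi_{s\wedge H_n}\to\wh X_s$ for all $s$. Let $\dbP\in\cP_t$ and $\tau\in\cT^t$. For $n>1/R_t(\om)$ we have $\tau_n:=\tau\wedge H_n^{t,\om}\in\cT^t$, so
\[
 \dbE^\dbP\big[\wh X^{t,\om}_\tau\big]=\lim_n\dbE^\dbP\big[\xi^{t,\om}_{\tau_n}\big]\le U_t(\om).
\]
This proves that $\wh Y=U+K$, and therefore $G=U-\xi$.

Before $H$ we have $U\ge\xi=X$, and from $H$ on we have $U=\xi=0\le X$. Hence
\[
 G=(U-X)^+\quad\text{on all of }\Lambda .
\]
This function is lower semicontinuous, since $X$ is upper semicontinuous by Remark \ref{rem-usc}.
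\end{proof}

\subsection{Weak limits of pasted measures}

\begin{lem}\label{lem-limit}
Let $\sigma\in\cT$ be simple. If probability measures $\dbP_m$ converge weakly to $\dbP$ and all agree with a probability measure $\dbQ$ on $\cF_\sigma$, then $\dbP=\dbQ$ on $\cF_\sigma$.
\end{lem}

\begin{proof}
Let $t$ be a value of $\sigma$, and let $f\ge0$ be bounded, continuous and $\cF_t$-measurable. Since $f\1_{\{\sigma=t\}}$ is $\cF_\sigma$-measurable,
\[
 \dbE^\dbP[f]=\lim_m\dbE^{\dbP_m}[f]\ge\dbE^\dbQ[f\1_{\{\sigma=t\}}].
\]
Both sides define finite Borel measures on the metric space of paths on $[0,t]$, so the inequality extends to $f=\1_A$ for all $A\in\cF_t$. For $A\in\cF_\sigma$, apply it to $A\cap\{\sigma=t\}$ and sum over $t$. This gives $\dbP\ge\dbQ$ on $\cF_\sigma$, and equality follows by taking complements.
\end{proof}

\subsection{Proof of Theorems \ref{thm-T} and \ref{thm-H}}

By Remark \ref{rem-compare}(i), it suffices to prove Theorem \ref{thm-H}.

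By Lemma \ref{lem-kill}, $\wh Y=\wh X+G$ is progressively measurable and the contact set $\{G=0\}$ is closed. This set contains $(t,\om)$ whenever $t\ge H(\om)\wedge T$. By Subsection \ref{sect-spaces}, it follows that $\wh\tau^*\in\cT$, $\wh\tau^*\le H$ and $\wh Y_{\wh\tau^*}=\wh X_{\wh\tau^*}$. Also $\wh Y=\wh X$ is constant from $H$ on, so $\wh Y=\wh Y_{\cdot\wedge H}$.

We shall show that
\begin{equation}\label{goal}
 \cE[\wh Y_\tau]\le\wh Y_0\le\cE[\wh Y_{\tau\wedge\wh\tau^*}]
 \qquad\text{for all }\tau\in\cT .
\end{equation}
This gives both properties of Definition \ref{defn-mg} at the origin, and hence everywhere. Indeed, for $t<H(\om)$, the problem restarted at $(t,\om)$ has the same form, with maturity $H^{t,\om}$ and envelope $\wh Y^{t,\om}$. If moreover $t<\wh\tau^*(\om)$, its first contact time is $(\wh\tau^*)^{t,\om}$. In the remaining cases there is nothing to prove: $\wh Y^{t,\om}$ is constant if $t\ge H(\om)$, and $(\wh Y_{\cdot\wedge\wh\tau^*})^{t,\om}$ is constant if $t\ge\wh\tau^*(\om)$. Taking $\tau=\wh\tau^*$ in \eqref{goal} gives $\wh Y_0=\cE[\wh X_{\wh\tau^*}]$.

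\medskip
\noindent\emph{Step 1: the first inequality in \eqref{goal}.}
Let $\dbP\in\cP$, let $\sigma\in\cT$ be simple, and let $\e>0$. Take $(\dbP',\sigma')$ from Lemma \ref{lem-paste} with $Z=\xi$. Since $K$ is adapted and nondecreasing,
\[
 \dbE^\dbP[\wh Y_\sigma]=\dbE^\dbP[U_\sigma]+\dbE^{\dbP'}[K_\sigma]
 \le\dbE^{\dbP'}[\xi_{\sigma'}+K_{\sigma'}]+\e\le\wh Y_0+\e .
\]
For general $\tau\in\cT$, take simple $\tau_n\downarrow\tau$. As $\wh X$ is right-continuous and $G$ is lower semicontinuous, $\wh Y_\tau\le\liminf_n\wh Y_{\tau_n}$. Fatou's lemma gives $\dbE^\dbP[\wh Y_\tau]\le\wh Y_0$.

\medskip
\noindent\emph{Step 2: one measure for infinitely many attempts.}
Fix $\e>0$. Start from $\sigma_0:=0$ and any $\dbP_0\in\cP$, and apply Lemma \ref{lem-paste} repeatedly with $Z=\xi$. This produces $\dbP_n\in\cP$ and simple stopping times $\sigma_0\le\sigma_1\le\cdots$ such that
\begin{equation}\label{iterate}
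 \dbP_{n+1}=\dbP_n\ \text{ on }\cF_{\sigma_n},
 \qquad
 \dbE^{\dbP_{n+1}}[\xi_{\sigma_{n+1}}]\ge\dbE^{\dbP_n}[U_{\sigma_n}]-2^{-n-1}\e .
\end{equation}
By (P1), a subsequence of $(\dbP_n)$ converges weakly to some $\dbP\in\cP$. Since $\dbP_m=\dbP_n$ on $\cF_{\sigma_n}$ for all $m\ge n$, Lemma \ref{lem-limit} shows that $\dbP=\dbP_n$ on $\cF_{\sigma_n}$ for every $n$. So both expectations in \eqref{iterate} may be taken under $\dbP$. Substituting $U=\xi+G$, summing, and using $U_0=\wh Y_0$, we get
\begin{equation}\label{key}
 \dbE^\dbP[\xi_{\sigma_{n+1}}]\ \ge\ \wh Y_0-\e+\sum_{k=1}^n\dbE^\dbP[G_{\sigma_k}]
 \qquad\text{for all }n .
\end{equation}

\medskip
\noindent\emph{Step 3: the second inequality in \eqref{goal}.}
Let $\sigma:=\lim_n\sigma_n$, which belongs to $\cT$ because the sequence is nondecreasing. The left side of \eqref{key} is bounded and $G\ge0$, so $\sum_kG_{\sigma_k}<\infty$ $\dbP$-a.s. By lower semicontinuity, $G_\sigma\le\liminf_kG_{\sigma_k}=0$ $\dbP$-a.s. Therefore
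\[
 \wh\tau^*\le\sigma\qquad\dbP\text{-a.s.}
\]
Next, $\wh X$ has no downward jumps before $H$ by Remark \ref{rem-usc}, and it has no jumps from $H$ on. Hence $\wh X_\sigma\ge\lim_n\wh X_{\sigma_n}\ge\limsup_n\xi_{\sigma_n}$. By \eqref{key} and Fatou's lemma, $\dbE^\dbP[\wh X_\sigma]\ge\wh Y_0-\e$.

Finally, for any $\tau\in\cT$ we have $\tau\wedge\wh\tau^*\le\sigma$ $\dbP$-a.s. Lemma \ref{lem-cond} with $Z=\wh X$ gives
\[
 \cE[\wh Y_{\tau\wedge\wh\tau^*}]\ \ge\ \dbE^\dbP[\wh Y_{\tau\wedge\wh\tau^*}]\ \ge\ \dbE^\dbP[\wh X_\sigma]\ \ge\ \wh Y_0-\e .
\]
Letting $\e\downarrow0$ proves \eqref{goal}, and with it both theorems. \qed

\end{document}
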